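# The Price of Dependence in Stochastic Convex Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duchi, Agarwal, Johansson and Jordan showed that $O(\tau(\epsilon)/\epsilon^2)$ dependent samples suffice to minimize a Lipschitz convex risk to accuracy $\epsilon$, where $\tau(\epsilon)$ is the mixing time. We determine the actual cost of dependence.

1. For every mixing profile, the minimax error after $T$ samples is of order $\int_0^1\sqrt{\min\{\tau(\epsilon)/T,1\}}\,d\epsilon$. Unmodified mirror descent attains it, and is optimal at all confidence levels simultaneously.
2. For Markov chains with relaxation time $\rho$ and mixing time $\tau$, the dimension-free sample complexity is of order $\min_{k\ge1}\{(k-1)\tau+\rho\,\epsilon^{-2/(1-2^{-k})}\}$. Thus the mixing time is an additive cost, which in general must be paid $\log\log(1/\epsilon)$ times.
3. For general stationary data, a new one-pass method has leading error governed, up to a logarithm, by the variance of sums of subgradients.

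All constants are universal, and no smoothness is assumed.

## 1. The problem and previous results

Let $\mathcal X\subset\mathbb R^d$ be compact and convex. Let $\psi$ be continuously differentiable and 1-strongly convex on $\mathcal X$ for a norm $\|\cdot\|$. Assume its Bregman divergence satisfies $D(x,y)\le R^2/2$ on $\mathcal X$. The *Euclidean case* is $\psi=\frac12\|\cdot\|_2^2$.

The losses $F(\cdot;\xi)$ are convex and $G$-Lipschitz on $\mathbb R^d$, and measurable in $\xi$, which ranges over a standard Borel space. Given dependent samples $\xi_1,\dots,\xi_T$, we want to minimize
$$f(x)=\mathbb E_{\xi\sim\Pi}F(x;\xi)\quad\text{over }\mathcal X .$$
Write $F_t=F(\cdot;\xi_t)$, and let $x^*$ be a minimizer with value $f^*$. The *error* of $\hat x$ is $f(\hat x)-f^*$.

A *one-pass* method sees one subgradient $g_t\in\partial F_t(x_t)$ per sample, in order. This is the oracle model of [1]. Our lower bounds hold even for *full-information* methods, which see the samples and the entire functions $F_1,\dots,F_T$. The symbols $c$, $C$ and $\asymp$ refer to universal constants.

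Let $\mathcal F_s=\sigma(\xi_1,\dots,\xi_s)$, trivial for $s\le0$. The process has *mixing profile* $\phi$, a nonincreasing sequence in $[0,1]$, if almost surely
$$\|\mathbb P(\xi_{s+k}\in\cdot\mid\mathcal F_s)-\Pi\|_{\rm TV}\le\phi(k)\qquad(s\ge0,\ k\ge1).\tag{1}$$
This is the total-variation assumption of [1]. Put $\tau(\epsilon)=\inf\{k\ge1:\phi(k)\le\epsilon\}$.

**General mixing processes.** Duchi et al. [1] bound the error of mirror descent by
$$C\,GR\inf_\epsilon\{\epsilon+\sqrt{\tau(\epsilon)/T}\},$$
with an additional logarithm of $\tau$ in high probability. Their lower bound concerns processes that mix perfectly after $\tau$ steps. For $\phi(k)=k^{-a}$ they need $\epsilon^{-2-1/a}$ samples. Ma et al. [2] use minibatches to obtain $\tilde O(\epsilon^{-2})$ for $a\ge1$ and $O(\epsilon^{-1-1/a})$ for $a<1$. Fort, Juditsky and Liang [3] obtain $O(\tau(\epsilon)\epsilon^{-3/2}+\epsilon^{-2})$ under a related forgetting condition, for smooth problems whose gradient noise at the optimum is nearly a martingale difference.

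**Markov chains.** The paper [1] ends by asking whether Markov structure allows sharper results. Dorfman and Levy [4] obtain the rate $\sqrt{\tau/T}$, up to powers of $\log T$, without knowing $\tau$. Smooth problems are treated in [5, 6], again with the mixing time multiplying the statistical term for general objectives. Biyikoglu and Srikant [7] obtain $O(T^{-1/2})$ through the Poisson equation when the subgradient noise is Lipschitz in $x$.

**Variance instead of mixing.** For the square loss, Ziemann et al. [8] show that mixing need only affect a burn-in time. I know of no dimension-free result of this kind for general Lipschitz convex losses.

## 2. Results

### Every mixing profile

For real $n>0$ define
$$r(n)=\int_0^1\sqrt{\min\{\tau(\epsilon)/n,\,1\}}\;d\epsilon .$$
Mirror descent with step $\eta$ sets $x_{t+1}=\arg\min_{x\in\mathcal X}\{\eta\langle g_t,x\rangle+D(x,x_t)\}$ and returns $\frac1T\sum_{t\le T}x_t$.

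**Theorem 1.** Fix any profile $\phi$ and any $T$.

**(a)** Under (1), mirror descent with $\eta=R/(GT\,r(T))$ has expected error at most $CGR\,r(T)$. For every $\delta\le1/8$, its error is at most $CGR\,r(T/\log\frac1\delta)$ with probability at least $1-\delta$.

**(b)** For every full-information method and every $\delta\le1/8$, there is a one-dimensional linear problem with a stationary process satisfying (1) on which the error is at least $cGR\,r(T/\log\frac1\delta)$ with probability greater than $\delta$. In particular, the minimax expected error is $\asymp GR\,r(T)$.

**(c)** For $T\ge16$, a one-pass method that knows neither $\phi$ nor $\delta$ satisfies the bounds in (a) multiplied by $C\log\log T$.

An equivalent formula is
$$r(T)\asymp T^{-1/2}\Big(1+\sum_{1\le k<T}\phi(k)/\sqrt k\Big).$$
So **the i.i.d. rate is achievable if and only if $\sum_k\phi(k)/\sqrt k<\infty$**. This is the analogue of the Maxwell–Woodroofe condition for the central limit theorem [9].

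For $\phi(k)=k^{-a}$ the sample complexities compare as follows.

| Range | Duchi et al. [1] | Ma et al. [2] | Exact order |
|---|---|---|---|
| $a\ge1$ | $\epsilon^{-2-1/a}$ | $\tilde O(\epsilon^{-2})$ | $\epsilon^{-2}$ |
| $1/2<a<1$ | $\epsilon^{-2-1/a}$ | $\epsilon^{-1-1/a}$ | $\epsilon^{-2}$ |
| $a=1/2$ | $\epsilon^{-4}$ | $\epsilon^{-3}$ | $\epsilon^{-2}\log^2(1/\epsilon)$ |
| $a<1/2$ | $\epsilon^{-2-1/a}$ | $\epsilon^{-1-1/a}$ | $\epsilon^{-1/a}$ |

### Markov chains

Let $P$ be a finite irreducible chain with stationary law $\Pi$. Its *relaxation time* is the norm of $(I-P)^{-1}$ on mean-zero functions in $L^2(\Pi)$. For reversible chains this is the inverse spectral gap. Its *$\epsilon$-mixing time* is the least $t$ with $\max_\xi\|P^t(\xi,\cdot)-\Pi\|_{\rm TV}\le\epsilon$.

Consider Euclidean problems, in all dimensions, whose data form a stationary chain with relaxation time at most $\rho$ and $\epsilon$-mixing time at most $\tau$. Let $T^*(\epsilon,\rho,\tau)$ be the number of samples needed to guarantee expected error at most $\epsilon GR$ on this class. Put
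$$\gamma_k=\tfrac12(1-2^{-k}),\qquad\text{so that}\qquad 1/\gamma_k=4,\ \tfrac83,\ \tfrac{16}7,\ \ldots\to2 .$$

**Theorem 2.** There is a universal $\epsilon_0>0$ such that, for all $\epsilon\le\epsilon_0$, $\rho\ge2$ and integers $\tau\ge10\rho\log(1/\epsilon)$,
$$T^*(\epsilon,\rho,\tau)\ \asymp\ Q:=\min_{k\ge1}\big\{(k-1)\,\tau+\rho\,\epsilon^{-1/\gamma_k}\big\}.$$
A one-pass method attains the upper bound. The lower bound holds for full-information methods and a known reversible chain.

For reversible chains, the restriction on $\tau$ is automatic up to a constant factor [10, Ch. 12]. The theorem has three consequences.

* The product $\tau/\epsilon^2$ of [1] can be replaced by the sum $\rho/\epsilon^2+\tau\log\log(1/\epsilon)$.
* The $\log\log$ factor is necessary. If $\tau\asymp\rho/\epsilon^2$, then $T^*\asymp\tau\log\log(1/\epsilon)$.
* Optimization is possible before the chain has mixed, but is then harder than estimating a mean. If $\tau\ge\rho/\epsilon^4$, then $T^*\asymp\rho/\epsilon^4$, whereas a bounded mean needs only $O(\rho/\epsilon^2)$ samples.

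### General stationary processes

Let $(\xi_t)_{t\in\mathbb Z}$ be stationary with marginal $\Pi$. Let $\beta(m)$ be the total variation distance between the joint law of $(\xi_t)_{t\le0}$ and $(\xi_t)_{t\ge m}$ and the product of their laws. Suppose we know numbers $\sigma(n)>0$ such that
$$\mathbb E\Big\|\sum_{t=1}^n\big(h(\xi_t)-\mathbb E_\Pi h\big)\Big\|_*^2\le n\,\sigma(n)^2\tag{2}$$
for every fixed $x\in\mathcal X$ and every measurable selection $h(\xi)\in\partial F(x;\xi)$. In the Euclidean case, (2) involves only autocovariances.

**Theorem 3.** Let $S=G+\sum_{0\le j\le\log_2T}\sigma(2^j)$. For each $k\ge1$ there is a one-pass method, storing $O(\log T)$ vectors, with expected error at most
$$CGR\Big(\frac{S^2}{G^2T}\Big)^{\gamma_k}+(k-1)\,GR\,\beta\big(\lceil T/(2k)\rceil\big).$$
A full-information method achieves the same bound with $S=G+\max_{n\le T}\sigma(n)$.

For $k=\lceil\log_2\log_2T\rceil$ the first term is $O(RS/\sqrt T)$, and mixing enters only through the additive term. For $k=1$ no mixing is needed at all.

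**Normalization.** By rescaling, we take $G=R=1$ in all proofs except §6.2.

## 3. Proof of Theorem 1

Let $L=\tau(U)$ with $U$ uniform on $[0,1]$. Then $\mathbb P(L>k)=\phi(k)$ and $r(n)=\mathbb E\sqrt{\min\{L/n,1\}}$. This gives the series formula of §2. It also shows that $r$ is nonincreasing, that $\sqrt n\,r(n)$ is nondecreasing, and that $r(n)=1$ for $n\le1$. For $n\ge1$ we have $r(n)\ge n^{-1/2}$ and
$$\sum_{j\ge0:\,2^j\le n}2^{j/2}\phi(2^j)\le\mathbb E\sum_{j\ge 0:\,2^j\le\min\{L,n\}}2^{j/2}\le4\sqrt n\,r(n).\tag{3}$$

The analysis in [1] bounds the movement of the iterates over $b$ steps by $b\eta$. We show that on average the movement grows only like $\sqrt b$, and we use this at every time scale.

### 3.1 Two deterministic inequalities

Mirror descent satisfies $\|x_{t+1}-x_t\|\le\eta$ and, for all $u\in\mathcal X$,
$$D(u,x_{t+1})\le D(u,x_t)+\eta\,(F_t(u)-F_t(x_t))+\eta^2/2\tag{4}$$
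(see [1, Appendix A]). For the analysis, set $x_t=x^*$ for $t\le0$. Define
$$e_t(x)=f(x)-f^*-F_t(x)+F_t(x^*),\qquad B_k=\frac1T\sum_{t=1}^Te_t(x_{t-k}),$$
$$\Delta=\frac1T\sum_{t=1}^T(f(x_t)-f^*),\qquad d_j^2=\frac1{2^jT}\sum_{t=1}^T\|x_t-x_{t-2^j}\|^2\quad(2^j\le T).$$
By convexity the error is at most $\Delta$. Summing (4) with $u=x^*$ gives
$$\Delta\le\frac1{2\eta T}+\frac\eta2+B_0.\tag{5}$$

Next we use past iterates as comparators, as in last-iterate analysis [11]. Let $b=2^j$ and $1-b\le s\le T$. Sum (4) with $u=x_s$ over $t\in[s,s+b-1]\cap[1,T]$.

The initial divergence is $0$ if $s\ge1$ and at most $1/2$ otherwise. The final divergence is nonnegative, and is at least $\frac12\|x_{s+b}-x_s\|^2$ if $s+b\le T$. Summing over $s$ gives
$$\frac{bT}2d_j^2\le\frac b2+\frac{bT\eta^2}2+\eta\sum_{k=0}^{b-1}\sum_{t=1}^T\big(F_t(x_{t-k})-F_t(x_t)\big).$$
The inner sum equals $T(B_0-B_k)+\sum_t(f(x_{t-k})-f(x_t))$. The last sum is nonpositive, because shifting by $k$ replaces the last $k$ values of $f$ by $f^*$. Hence
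$$d_j^2\le\frac1T+\eta^2+\frac{2\eta}{2^j}\sum_{k=0}^{2^j-1}(B_0-B_k).\tag{6}$$

### 3.2 Chaining over time lags

Fix $1\le p\le T$. Put $n=T/p$, $J=\lfloor\log_2n\rfloor$ and $r=r(n)$.

**Lemma 4.** Let $H=2\sum_{j<J}2^{j/2}\phi(2^j)d_j$. For each $k\ge0$ we have $|B_k|\le H+N_k$, where $\|N_k\|_{L^p}\le Cr$.

*Proof.* We use a dyadic martingale decomposition in the spirit of [9, 12]. Let $y_t=x_{t-k}$, and set
$$Y_{t,j}=\mathbb E[e_t(y_{t+1-2^j})\mid\mathcal F_{t-2^j}],\qquad Y'_{t,j}=\mathbb E[e_t(y_{t+1-2^{j+1}})\mid\mathcal F_{t-2^j}].$$
If $t<2^j$, both arguments equal $x^*$ and both variables vanish. Otherwise both arguments are $\mathcal F_{t-2^j}$-measurable. By (1), the function $x\mapsto\mathbb E[e_t(x)\mid\mathcal F_{t-2^j}]$ is then $2\phi(2^j)$-Lipschitz, and it vanishes at $x^*$. In all cases, therefore,
$$|Y_{t,j}|,\,|Y'_{t,j}|\le2\phi(2^j),\qquad|Y_{t,j}-Y'_{t,j}|\le2\phi(2^j)\,\|y_{t+1-2^j}-y_{t+1-2^{j+1}}\|.$$
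Now write
$$e_t(y_t)=\sum_{j<J}(Y_{t,j}-Y'_{t,j})+\big(e_t(y_t)-Y_{t,0}\big)+\sum_{j<J}(Y'_{t,j}-Y_{t,j+1})+Y_{t,J},$$
and average each of the four parts over $t\le T$.

*First part.* By Cauchy–Schwarz, its average is at most $H$ in absolute value.

*Second part.* These are martingale differences bounded by 4. By Azuma's inequality their average has $L^p$ norm at most $C\sqrt{p/T}\le Cr$.

*Third part.* The variable $Y'_{t,j}-Y_{t,j+1}$ is $\mathcal F_{t-2^j}$-measurable, has mean zero given $\mathcal F_{t-2^{j+1}}$, and is bounded by $4\phi(2^j)$. Along each residue class of $t$ modulo $2^j$, it is thus a martingale difference sequence with at most $2T/2^j$ terms. By Azuma's and Minkowski's inequalities, its average over $t$ has $L^p$ norm at most $C2^{j/2}\phi(2^j)/\sqrt n$. By (3), the sum over $j$ is at most $Cr$.

*Fourth part.* It is bounded by $2\phi(2^J)\le Cr$, by (3) and $2^J>n/2$. ∎

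### 3.3 Proof of (a)

Let $M=\max_j\|d_j\|_{L^{2p}}$, which is at most 1. By (3), $\|H\|_{L^p}\le8\sqrt n\,rM$. Taking $L^p$ norms in (6) gives
$$M^2\le\frac1T+\eta^2+C\eta r\,(1+\sqrt n\,M).$$
Solving this quadratic inequality and using $nr^2\ge1$, we get
$$M^2\le C\Big(\frac1T+\eta r+\eta^2nr^2\Big).\tag{7}$$

Our step satisfies $\eta=1/(Tr(T))\le1/(nr)\le r$. Hence $M\le C/\sqrt n$ and $\|B_0\|_{L^p}\le Cr$. Since $1/(\eta T)=r(T)\le r$, inequality (5) gives
$$\|\Delta\|_{L^p}\le C\,r(T/p).$$
This bound is trivial for $p>T$. Take $p=1$ for the expectation. For the tail, take $p=\log(1/\delta)$ and apply Markov's inequality to $\Delta^p$. ∎

### 3.4 Proof of (b)

Let $p=\log(1/\delta)>2$, $m=\lceil T/p\rceil$ and $\theta=1/(8\sqrt m)$. Under $\mathbb P_\pm$, let $(\omega_t)_{t\in\mathbb Z}$ be independent signs with mean $\pm\theta$. Independently, let $(L_t)$ be i.i.d. copies of $\min\{L,m\}$. Define
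$$\xi_t=\sin\Big(\frac{\omega_t+\dots+\omega_{t-L_t+1}}{\sqrt{L_t}}\Big),\qquad F(x;\xi)=\xi x,\qquad\mathcal X=[-\tfrac12,\tfrac12].$$
The process is stationary. Given $L_{s+k}=\ell\le k$, the variable $\xi_{s+k}$ is independent of $\mathcal F_s$. Since $L_{s+k}$ is independent of $\mathcal F_s$ and $\mathbb P(L_{s+k}>k)\le\phi(k)$, condition (1) holds.

With $\alpha=\ell^{-1/2}$,
$$\mathbb E_+[\xi_t\mid L_t=\ell]=\operatorname{Im}\,(\cos\alpha+i\theta\sin\alpha)^\ell .$$
The modulus of this power is at least $(1-\frac1{2\ell})^\ell\ge\frac12$. Its argument $\ell\arctan(\theta\tan\alpha)$ lies between $\frac\pi4\theta\sqrt\ell$ and $2\theta\sqrt\ell\le\frac14$. So the imaginary part is at least $\theta\sqrt\ell/4$. Thus $f(x)=\pm\mu x$ under $\mathbb P_\pm$, where
$$\mu\ge r(m)/32\ge r(T/p)/(32\sqrt2).$$

The observations depend on fewer than $2T$ signs. The Kullback–Leibler divergence between their two laws is therefore at most $2T\cdot3\theta^2\le p/10$. The Bretagnolle–Huber inequality gives
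$$\mathbb P_+(\hat x\ge0)+\mathbb P_-(\hat x<0)\ge\tfrac12e^{-p/10}>2\delta .$$
On either event the error is at least $\mu/2$. Taking $\delta=1/8$ gives the bound in expectation. ∎

### 3.5 Proof of (c)

We bisect over step sizes using an observable test, an idea of Carmon and Hinder [13]. Our test measures the movement of the iterates.

Consider a run of length $m$. Fix $1\le p\le m$ and put $r=r(m/p)$. Define $\hat d_j$ like $d_j$, but summing only over $t>2^j$. Then $\hat d_j$ is observable, and $\hat d_j^2\le d_j^2\le\hat d_j^2+1/m$.

By (7), $\eta\le1/(mr)$ implies $M\le C_1/\sqrt m$ for a universal $C_1\ge1$. Say that the run *passes* if $\max_j\hat d_j\le eC_1/\sqrt m$. By Markov's inequality, (3), (5) and Lemma 4, both of the following hold except with probability $(2+\log_2m)e^{-p}$:

1. If $\eta\le1/(mr)$, the run passes.
2. If the run passes, then $\Delta\le\frac1{2\eta m}+\frac\eta2+Cr$.

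Let $K=1+\lceil\log_2(2+\log_2T)\rceil$ and $m=\lfloor T/K\rfloor$. Use the steps $\eta_i=2^i/m$ for $0\le i\le I=\lceil\frac12\log_2m\rceil$. The step $\eta_0$ always passes, because $\|x_{t+1}-x_t\|\le\eta_0$. Declare that index $I+1$ fails. Using at most $K$ runs on successive blocks of data, bisection finds an index $i$ that passed while $i+1$ failed. Return the average of the passing run.

Condition (1) holds for each block conditionally on the past. So statements 1 and 2 hold for all runs with probability at least $1-\delta$, if we take $p=\log(K(2+\log_2T)/\delta)$. On that event $\eta_i\ge1/(2mr)$: this follows from statement 1 if $i<I$, and from $r\ge m^{-1/2}$ if $i=I$. Also $\eta_i\le2/\sqrt m\le2r$. By statement 2, the error is at most $Cr(m/p)$, a bound that is trivial when $p>m$.

Finally, monotonicity of $\sqrt n\,r(n)$ gives
$$r(m/p)\le C(\log\log T)\,r\big(T/\log\tfrac1\delta\big)\le C(\log\log T)\sqrt{\log\tfrac1\delta}\;r(T).$$
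Integrating the tail gives the bound in expectation. ∎

## 4. Reduction to a few proximal points

For $a\in\mathcal X$ and $\lambda>0$, let
$$u=u(a,\lambda)=\arg\min_{x\in\mathcal X}\{f(x)+\lambda D(x,a)\}.$$
First-order optimality and the three-point identity give a subgradient $\bar h\in\partial f(u)$ with
$$\langle\bar h,x-u\rangle\ge\lambda\,[D(u,a)+D(x,u)-D(x,a)]\qquad(x\in\mathcal X).\tag{8}$$
Taking $x=a$ shows that $D(u,a)\le1/(2\lambda^2)$ and $\|u-a\|\le1/\lambda$.

Subdifferentiation commutes with expectation [14], so $\bar h=\mathbb E_\Pi h$ for a measurable selection $h(\xi)\in\partial F(u;\xi)$. Put $z_t=h(\xi_t)-\bar h$. Monotonicity of $\partial F_t$ gives
$$\langle g_t-h(\xi_t),\,x_t-u\rangle\ge0.\tag{9}$$
Because of (9), only the noise $z_t$ at the deterministic point $u$ will matter.

A *proximal estimator with constant $V$* takes any fixed $a$ and $\lambda$, and $n$ consecutive stationary samples with $0\le n\le T$. It returns $\hat u\in\mathcal X$ with
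$$\mathbb E\,D(u,\hat u)\le\frac V{\lambda^2(n+1)}.$$

The next lemma uses iterated regularization as in [15, 16, 17]. We let the weights grow doubly exponentially, so that few nearly independent blocks are needed.

**Lemma 5.** Given a proximal estimator with constant $V$, for each $k\ge1$ one can achieve expected error at most
$$10\,(V/T)^{\gamma_k}+(k-1)\,\beta(\lceil T/(2k)\rceil).$$
The method is one-pass if the estimator is.

*Proof.* Take $k$ blocks of lengths $n_i=\lfloor T2^{-i-1}\rfloor$, discarding $\lfloor T/(2k)\rfloor$ samples between consecutive blocks. By induction from the definition of $\beta$, the joint law of the blocks is within $(k-1)\beta(\lceil T/(2k)\rceil)$ of the product law in total variation (this is the blocking argument of [18]). The error lies in $[0,1]$, so it suffices to treat independent blocks.

Let
$$\zeta=\sqrt{2V/T},\qquad A=\zeta^{-2^{-k}},\qquad\lambda_i=4^i\zeta A^{2^i-1}.$$
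Choose any $a_1\in\mathcal X$. Let $a_{i+1}$ be the estimate of $u_i=u(a_i,\lambda_i)$ computed from block $i$, and return $a_{k+1}$. Since $a_i$ is independent of block $i$,
$$\mathbb E\,D(u_i,a_{i+1})\le2^i\zeta^2/\lambda_i^2 .$$
The minimizing property of each $u_i$, and Lipschitz continuity for the last step, give
$$\begin{aligned}
f(u_1)-f^*&\le\lambda_1/2=2\zeta A,\\
\mathbb E[f(u_{i+1})-f(u_i)]&\le\lambda_{i+1}\,\mathbb E\,D(u_i,a_{i+1})\le4\cdot2^{-i}\zeta A,\\
\mathbb E[f(a_{k+1})-f(u_k)]&\le2^{(k+1)/2}\zeta/\lambda_k\le\zeta A.
\end{aligned}$$
The total is at most $7\zeta A=7(2V/T)^{\gamma_k}\le10(V/T)^{\gamma_k}$. ∎

## 5. Proof of Theorem 3

By Lemma 5, it suffices to construct proximal estimators with $V\le CS^2$. For $n=0$ we return $a$.

### 5.1 Full information

Let $\hat f=\frac1n\sum_tF_t$ and $\bar z=\frac1n\sum_tz_t$. Let $\hat u$ minimize $\hat f+\lambda D(\cdot,a)$ over $\mathcal X$. Optimality of $\hat u$ and convexity of $\hat f$ give
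$$\langle\bar h+\bar z,\hat u-u\rangle\le\hat f(\hat u)-\hat f(u)\le\lambda\,[D(u,a)-D(\hat u,a)-D(u,\hat u)].$$
Combining this with (8),
$$\lambda D(u,\hat u)\le\|\bar z\|_*\|\hat u-u\|-\frac\lambda2\|\hat u-u\|^2\le\frac{\|\bar z\|_*^2}{2\lambda}.$$
So we may take $V=(1+\max_{n\le T}\sigma(n))^2$.

### 5.2 One pass: mirror descent with memory at every scale

Let $\sigma_0=1+\sigma(1)$ and $\sigma_j=\sigma(2^j)$ for $j\ge1$, so that $S=\sum_{j\le\log_2T}\sigma_j$. A *level-$j$ interval* is a set $\{i2^j+1,\dots,(i+1)2^j\}$ with $i\in\mathbb Z$. Let $I_j(t)$ be the level-$j$ interval immediately before the one containing $t$.

An *epoch* of length $n=2^m$ starts from a point $y\in\mathcal X$. Set $x_t=y$ for $t\le1$ and $\mu_j=\lambda n\sigma_j/(4S)$. For $t=1,\dots,n$, compute
$$x_{t+1}=\arg\min_{x\in\mathcal X}\Big\{\langle g_t,x\rangle+\lambda D(x,a)+\sum_{j=0}^m\frac{\mu_j}{4^j}\sum_{s\in I_j(t)}D(x,x_{s+1})\Big\}.\tag{10}$$
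The epoch returns $x_{t+1}$ for an independent uniform index $t\in\{1,\dots,n\}$.

Up to a constant, the objective in (10) is a linear function plus a multiple of $\psi$. So (10) is one ordinary mirror step. It requires two running sums of $\nabla\psi(x_{s+1})$ per level.

Write $Z_I=\sum_{t\in I}z_t$. Let $W_j=\sum_I\|Z_I\|_*^2$, summed over the level-$j$ intervals in $[1,n]$.

**Lemma 6.** For every data sequence and every $y$,
$$\frac1n\sum_{t=1}^nD(u,x_{t+1})\le\frac14D(u,y)+\frac1{\lambda n}\Big[\frac{4n}{\mu_0}+\sum_{j<m}\frac{W_j}{\mu_j}+\frac{W_m}{2\lambda n}\Big].$$

*Proof.* Let $v_t=x_{t+1}-u$, and let $\bar v_I$ be its average over $I$. Put $K_j=\sum_I\|\bar v_I-\bar v_{I'}\|^2$, where $I$ ranges over the level-$j$ intervals in $[1,n]$ and $I'$ is the interval preceding $I$. In particular, $K_0=\sum_{t=1}^n\|x_{t+1}-x_t\|^2$.

Optimality in (10) gives
$$\begin{aligned}
\langle g_t,v_t\rangle\le{}&\lambda\,[D(u,a)-D(u,x_{t+1})-D(x_{t+1},a)]\\
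&+\sum_j\frac{\mu_j}{4^j}\sum_{s\in I_j(t)}[D(u,x_{s+1})-D(u,x_{t+1})-D(x_{t+1},x_{s+1})].
\end{aligned}$$
From (9) and (8),
$$\langle g_t,v_t\rangle\ge\langle z_t,v_t\rangle-2\|x_{t+1}-x_t\|+\lambda\,[D(u,a)+\tfrac12\|v_t\|^2-D(x_{t+1},a)].$$

Combine the two inequalities and sum over $t$. At level $j$, the interval averages of $D(u,\cdot)$ telescope and contribute at most $\mu_jD(u,y)$. By Jensen's inequality, the terms $-D(x_{t+1},x_{s+1})$ contribute at most $-\mu_jK_j/2$. Since $\sum_j\mu_j\le\lambda n/4$,
$$\lambda\sum_tD(u,x_{t+1})+\frac\lambda2\sum_t\|v_t\|^2+\sum_j\frac{\mu_j}2K_j\le\frac{\lambda n}4D(u,y)+2\sqrt{nK_0}-\sum_t\langle z_t,v_t\rangle.\tag{11}$$

If a dyadic interval $I$ has halves $I^-$ and $I^+$, then
$$\langle Z_{I^-},\bar v_{I^-}\rangle+\langle Z_{I^+},\bar v_{I^+}\rangle=\langle Z_I,\bar v_I\rangle+\tfrac12\langle Z_{I^+}-Z_{I^-},\,\bar v_{I^+}-\bar v_{I^-}\rangle .$$
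Apply this identity from the singletons up to $[1,n]$. The Cauchy–Schwarz and Young inequalities then give
$$\begin{aligned}
\Big|\sum_t\langle z_t,v_t\rangle\Big|&\le\sqrt{W_m}\,\|\bar v_{[1,n]}\|+\sum_{j<m}\sqrt{W_jK_j}\\
&\le\frac\lambda2\sum_t\|v_t\|^2+\frac{W_m}{2\lambda n}+\sum_{j<m}\Big(\frac{\mu_j}4K_j+\frac{W_j}{\mu_j}\Big).
\end{aligned}$$
Also $2\sqrt{nK_0}\le\mu_0K_0/4+4n/\mu_0$. Substituting both bounds into (11) proves the lemma. ∎

By (2), $\mathbb EW_j\le n\sigma_j^2$. The bracket in Lemma 6 therefore has expectation at most $(16+4+\frac12)S^2/\lambda$. The lemma is pathwise, so it applies even when $y$ is correlated with the data.

Run consecutive epochs of lengths $1,2,4,\dots$ with the same $a$ and $\lambda$. Start the first at $a$, and each later one at the previous output. Let $E_m$ be the expectation of $D(u,\cdot)$ at the output of the epoch of length $2^m$. Then
$$E_m\le\frac14E_{m-1}+\frac{21S^2}{\lambda^22^m},\qquad E_{-1}=D(u,a)\le\frac1{2\lambda^2}.$$
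By induction, $E_m\le42S^2/(\lambda^22^m)$. With $n$ samples in total, the last complete epoch has length at least $(n+1)/4$. So we may take $V=168S^2$. ∎

## 6. Proof of Theorem 2

### 6.1 Upper bound

For Markov chains, ordinary regularized SGD is a proximal estimator with no logarithmic loss. Set $x_1=a$ and
$$x_{t+1}=\operatorname{proj}_{\mathcal X}\Big(x_t-\frac{g_t+\lambda(x_t-a)}{\lambda t}\Big).$$
By induction, $\|x_t-a\|\le1/\lambda$. Hence $\|x_t-u\|\le2/\lambda$ and $\|x_{t+1}-x_t\|\le2/(\lambda t)$. By (8) and (9),
$$\langle g_t+\lambda(x_t-a),x_t-u\rangle\ge\lambda\|x_t-u\|^2+\langle z_t,x_t-u\rangle .$$
Therefore
$$\|x_{t+1}-u\|^2\le\Big(1-\frac2t\Big)\|x_t-u\|^2-\frac2{\lambda t}\langle z_t,x_t-u\rangle+\frac4{\lambda^2t^2}.$$
Let $v_t=(t-1)(x_t-u)$. Multiplying by $t(t-1)$ and summing over $2\le t\le n$ gives
$$n(n-1)\|x_{n+1}-u\|^2\le\frac{4(n-1)}{\lambda^2}-\frac2\lambda\sum_{t=2}^n\langle z_t,v_t\rangle.\tag{12}$$

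We use the classical Poisson equation [19], but only at the fixed point $u$. Solve $\chi-P\chi=h-\bar h$ coordinatewise with $\mathbb E_\Pi\chi=0$. By the definition of the relaxation time, $\mathbb E_\Pi\|\chi\|^2\le\rho^2$. The Markov property and summation by parts give
$$\sum_{t=2}^n\mathbb E\langle z_t,v_t\rangle=\sum_{t=2}^n\mathbb E\langle\chi(\xi_t),v_t-v_{t-1}\rangle-\mathbb E\langle\chi(\xi_{n+1}),v_n\rangle .$$
Here $\|v_t-v_{t-1}\|\le4/\lambda$ and $\|v_n\|\le2(n-1)/\lambda$, so the absolute value is at most $6\rho(n-1)/\lambda$. By (12),
$$\mathbb E\|x_{n+1}-u\|^2\le\frac{16\rho}{\lambda^2n}\qquad(n\ge2).$$
Returning $a$ when $n\le1$, we obtain a proximal estimator with $V=12\rho$.

Let $k_0=\lceil\log_2(1+\log_2\frac1\epsilon)\rceil$. Then $\epsilon^{-1/\gamma_{k_0}}\le4\epsilon^{-2}$. So restricting the minimum in $Q$ to $k\le k_0$ increases it by a factor of at most 4. Let $k$ be the restricted minimizer.

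Submultiplicativity of the distance to stationarity [10, Ch. 4] gives $\beta(2\tau)\le4\epsilon^2$. For
$$T\ge8(k-1)\tau+12\rho\,(20/\epsilon)^{1/\gamma_k},$$
Lemma 5 gives error at most $\epsilon/2+4k_0\epsilon^2$, which is at most $\epsilon$ when $\epsilon_0$ is small. Hence $T^*\le CQ$. ∎

### 6.2 Lower bound

Call two vertices of a graph *far* if their distance is at least $\ell$. We construct population penalties that are invisible on the sample, an idea used against empirical risk minimization in [20, 21]. Here the penalties are nested, and they defeat every method. Correcting the noise at one level requires a sample far from the previous ones, and the correction creates noise at the next level.

**Lemma 7.** Let $n,\ell\ge1$ be integers and $k=\lceil n/\ell\rceil$. Take a graph on $N\ge256n$ vertices in which every ball of radius $\ell-1$ has at most $N/(2k)$ vertices. Let $\Pi$ be uniform.

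There is a random family of 2-Lipschitz convex losses on a Euclidean unit ball with the following property. For every fixed walk of at most $n-1$ steps, any method that sees only the losses along the walk has error at least $\frac18n^{-\gamma_k}$ with probability at least $\frac12$.

*Proof.* **The losses.** Let $\mathcal W$ be the set of sequences of pairwise far vertices, of lengths $0,\dots,k+1$. Work in $\mathbb R^{\mathcal W}$ with orthonormal basis $(e_w)$. Write $w\xi$ for $w$ followed by the vertex $\xi$. Put
$$A=n^{2^{-k-1}},\qquad\theta_j=\frac{A^{2^j}}{4\sqrt n}\le\frac14\quad(0\le j\le k),\qquad b_{w\xi}=\theta_{|w|}e_w+e_{w\xi}\quad(w\xi\in\mathcal W).$$
Note that $\theta_0=\frac14n^{-\gamma_k}$. Define
$$F(x;\xi)=-\langle b_\xi,x\rangle+\Big(\sum_{w\ne\emptyset:\ w\xi\in\mathcal W}\langle b_{w\xi},x\rangle^2\Big)^{1/2}.$$
For fixed $\xi$, the vectors $b_{w\xi}$, including $b_\xi$, have disjoint supports and norms at most $\sqrt2$. So $F(\cdot;\xi)$ is convex and 2-Lipschitz.

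**The population risk.** We have $f(e_\emptyset)=-\theta_0$. Let
$$\Gamma(x)=\Big(\sum_{1\le|w|\le k}\theta_{|w|}^2x_w^2\Big)^{1/2}.$$
The square root in $F$ is at least
$$\big\|(\theta_{|w|}x_w\mathbf 1\{w\xi\in\mathcal W\})_{1\le|w|\le k}\big\|-\big\|(x_{w\xi})_{w\ne\emptyset}\big\|.$$
For each $w$ with $|w|\le k$, at least half of the vertices $\xi$ satisfy $w\xi\in\mathcal W$. By Jensen's inequality, the first norm therefore averages to at least $\Gamma(x)/2$. For $\|x\|\le1$, both the second norm and $|x_\xi|$ average to at most $N^{-1/2}$. Hence
$$f(x)\ge-\theta_0x_\emptyset+\tfrac12\Gamma(x)-2/\sqrt N.\tag{13}$$

**An unobserved direction.** The set $\mathcal S$ of visited vertices has at most $n$ elements. It contains at most $k$ pairwise far vertices, because their visit times differ by at least $\ell$. Define
$$y_w=\begin{cases}(-1)^{|w|}\theta_0\cdots\theta_{|w|-1}&\text{if all entries of }w\text{ lie in }\mathcal S,\\0&\text{otherwise.}\end{cases}$$
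Then $y_\emptyset=1$, and $y$ is supported on $|w|\le k$. Moreover,
$$\langle b_{w\xi},y\rangle=\theta_{|w|}y_w+y_{w\xi}=0\qquad\text{whenever }\xi\in\mathcal S,\ w\xi\in\mathcal W.\tag{14}$$

Suppose $\|x\|\le1$ and $\langle x,y\rangle\le0$. The vector $y$ has at most $n^j$ nonzero coordinates of length $j$. By the choice of the $\theta_j$,
$$\theta_0\,n^{j/2}\,\frac{\theta_0\cdots\theta_{j-1}}{\theta_j}=4^{-j}.$$
So Cauchy–Schwarz gives
$$\theta_0x_\emptyset\le-\theta_0\sum_{w\ne\emptyset}y_wx_w\le\Gamma(x)\Big(\sum_{j=1}^k16^{-j}\Big)^{1/2}\le\tfrac12\Gamma(x).$$
By (13), the error of $x$ is at least $\theta_0-2/\sqrt N\ge\theta_0/2$.

**Symmetry.** Present the losses $x\mapsto F(Ux;\xi)$, where $U$ is a Haar-distributed orthogonal matrix. Fix the method's internal randomness, and let $O$ be the reflection in $y^\perp$.

By (14), $U$ and $OU$ produce identical loss functions at all vertices of $\mathcal S$, and hence the same output $\hat x$. They have the same distribution, and $\langle OU\hat x,y\rangle=-\langle U\hat x,y\rangle$. So $\langle U\hat x,y\rangle\le0$ with probability at least $\frac12$. ∎

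**The chain.** For every perfect square $N$ there is a $\kappa$-regular multigraph on $N$ vertices, with $\kappa=8^6$, whose walk matrix $W$ has all nontrivial eigenvalues in $[-\frac12,\frac12]$. One can take the sixth power of the Margulis–Gabber–Galil graph [22, §8]. Set
$$s=\tau/\rho,\qquad N=\lceil e^{s/2}\rceil^2,\qquad P=\Big(1-\frac2\rho\Big)I+\frac2\rho W.$$
This chain is reversible, and its nontrivial eigenvalues have modulus at most $1-1/\rho$. So its relaxation time is at most $\rho$, and
$$\max_\xi\|P^\tau(\xi,\cdot)-\Pi\|_{\rm TV}\le\tfrac12\sqrt N\,e^{-s}\le e^{-s/2}\le\epsilon .$$

**The parameters.** For a small universal $c$, put
$$n=\lfloor cQ/\rho\rfloor,\qquad\ell=\lceil s/(2\log\kappa)\rceil,\qquad k=\lceil n/\ell\rceil .$$
We have $\epsilon^{-2}\le Q/\rho\le\epsilon^{-4}$. For small $\epsilon_0$, it follows that $n\ge cQ/(2\rho)$ and $1\le k\le n\le\epsilon^{-4}$. Also $\sqrt N\ge\epsilon^{-5}$. Hence $N\ge256n$, and balls of radius $\ell-1$ have size at most
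$$2\kappa^{\ell-1}\le2\sqrt N\le N/(2k).$$
So Lemma 7 applies.

Let $T\le\rho n/8$. The expected number of non-lazy steps is at most $n/4$. With probability at least $\frac34$, there are therefore at most $n-1$ of them. The trajectory is independent of $U$, so by Lemma 7 every method has expected error at least $\frac3{64}n^{-\gamma_k}$ for some $U$.

Finally, for small $c$,
$$(k-1)\tau\le n\tau/\ell\le2n\rho\log\kappa\le Q/2 .$$
By the definition of $Q$, this forces $\rho\epsilon^{-1/\gamma_k}\ge Q/2$, and hence $n\le2c\,\epsilon^{-1/\gamma_k}$. The expected error is thus at least $\frac3{64}(2c)^{-1/4}\epsilon$. In this construction $G=R=2$, so for small $c$ the error exceeds $\epsilon GR$. Therefore $T^*\ge\rho n/8\ge cQ/16$. ∎

## 7. Scope

Theorem 2 concerns dimension-free guarantees, and its lower bound uses very high dimension. Theorems 2 and 3 bound the expected error and assume known bounds on the dependence parameters. I do not know whether the $\log\log T$ cost of adaptation in Theorem 1(c) is necessary. Nor do I know whether a one-pass method can replace the sum over scales in Theorem 3 by a maximum.

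## References

1. J. Duchi, A. Agarwal, M. Johansson, M. Jordan. Ergodic mirror descent. *SIAM J. Optim.*, 2012. arXiv:1105.4681.
2. S. Ma, Z. Chen, Y. Zhou, K. Ji, Y. Liang. Data sampling affects the complexity of online SGD over dependent data. arXiv:2204.00006.
3. G. Fort, A. Juditsky, J. Liang. Stochastic mirror descent under dependent observations. arXiv:2610.41251.
4. R. Dorfman, K. Levy. Adapting to mixing time in stochastic optimization with Markovian data. ICML 2022.
5. M. Even. Stochastic gradient descent under Markovian sampling schemes. ICML 2023.
6. A. Beznosikov et al. First order methods with Markovian noise: from acceleration to variational inequalities. NeurIPS 2023.
7. Y. A. Biyikoglu, R. Srikant. Non-ergodic Markovian mirror descent with unbounded noise. arXiv:2610.34433.
8. I. Ziemann, S. Tu, G. Pappas, N. Matni. Sharp rates in dependent learning theory: avoiding sample size deflation for the square loss. arXiv:2402.05928.
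9. M. Maxwell, M. Woodroofe. Central limit theorems for additive functionals of Markov chains. *Ann. Probab.*, 2000.
10. D. Levin, Y. Peres. *Markov Chains and Mixing Times*, 2nd ed. AMS, 2017.
11. O. Shamir, T. Zhang. Stochastic gradient descent for non-smooth optimization. ICML 2013.
12. M. Peligrad, S. Utev. A new maximal inequality and invariance principle for stationary sequences. *Ann. Probab.*, 2005.
13. Y. Carmon, O. Hinder. Making SGD parameter-free. COLT 2022.
14. R. T. Rockafellar, R. Wets. On the interchange of subdifferentiation and conditional expectation for convex functionals. *Stochastics*, 1982.
15. D. Davis, D. Drusvyatskiy, L. Xiao, J. Zhang. From low probability to high confidence in stochastic convex optimization. *JMLR*, 2021.
16. V. Feldman, T. Koren, K. Talwar. Private stochastic convex optimization: optimal rates in linear time. STOC 2020.
17. H. Asi, D. Liu, K. Tian. Private stochastic convex optimization with heavy tails: near-optimality from simple reductions. arXiv:2406.02789.
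18. B. Yu. Rates of convergence for empirical processes of stationary mixing sequences. *Ann. Probab.*, 1994.
19. A. Benveniste, M. Métivier, P. Priouret. *Adaptive Algorithms and Stochastic Approximations*. Springer, 1990.
20. S. Shalev-Shwartz, O. Shamir, N. Srebro, K. Sridharan. Stochastic convex optimization. COLT 2009.
21. V. Feldman. Generalization of ERM in stochastic convex optimization: the dimension strikes back. NeurIPS 2016.
22. S. Hoory, N. Linial, A. Wigderson. Expander graphs and their applications. *Bull. Amer. Math. Soc.*, 2006.
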